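\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,setspace}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\onehalfspace

\title[Hankel operators and averages over homotheties]
{Convex domains, Hankel operators, and averages over homotheties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\leq q\leq (n-1)$. \c{C}elik, \c{S}ahuto\u{g}lu, and Straube proved that
the symbol of a compact Hankel operator on $(0,q-1)$-forms on a bounded convex
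domain in $\C^n$ is holomorphic along the $q$-dimensional varieties in the
boundary. We give a short elementary proof, valid for continuous symbols. It
consists of testing the operator on exponentials and averaging over small
homothetic copies of the domain. We also prove their application to maximal
estimates directly, in a stronger form: when $q\leq (n-2)$, a smooth bounded
convex domain with maximal estimates for $(0,q)$-forms has no $q$-dimensional
varieties in its boundary at all.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $\D$ be a bounded convex domain in $\C^n$. We write $L^2_{(0,q)}(\D)$ for
the space of square integrable $(0,q)$-forms and $\|\cdot\|$ for its norm;
pointwise, the forms $d\zb_J$, with $J$ increasing, are taken to be orthonormal.
The $\dbar$-closed forms make up the subspace $K^2_{(0,q)}(\D)$, and the forms
whose coefficients are holomorphic make up the smaller subspace
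$A^2_{(0,q)}(\D)$. If $P_q$ is the orthogonal projection onto $K^2_{(0,q)}(\D)$
and $\phi$ is a bounded function, the \emph{Hankel operator} with symbol $\phi$
is given by
\begin{equation}\label{Hankel}
H^q_{\phi}f=\phi f-P_q(\phi f)\;,\qquad f\in K^2_{(0,q)}(\D)\;.
\end{equation}
The unit polydisc in $\C^q$ is denoted by $\mathbb{D}^q$.

Our main purpose is to give a simple proof of the following theorem of
\c{C}elik, \c{S}ahuto\u{g}lu, and Straube. It is Theorem 1 in \cite{CSS20a} for
$\phi\in C^1(\Dc)$, and Theorem 1 in \cite{CSS20b} as stated here. The case $q=1$
goes back to \cite{CuckovicSahutoglu09} (smooth symbols) and
\cite{ClosCelikSahutoglu18} (continuous symbols).

\begin{theorem}\label{ThmMain}
Let $\D\subset\C^n$ be a bounded convex domain, $1\leq q\leq (n-1)$, and
$\phi\in C(\Dc)$. If the restriction of $H^{q-1}_{\phi}$ to $A^2_{(0,q-1)}(\D)$
is compact, then $\phi\circ\psi$ is holomorphic for every holomorphic embedding
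$\psi:\mathbb{D}^q\to b\D$.
\end{theorem}

No regularity of the boundary is assumed. The converse holds for symbols in
$C^1(\Dc)$ (\cite{CSS23}). For $q=1$, Zimmer has obtained both directions for
continuous symbols on a larger class of domains, by means of the geometry of the
Bergman metric (\cite{Zimmer}, Theorem 1.4).

The proofs in \cite{CSS20a} and \cite{CSS20b} follow a scheme from
\cite{FuStraube98}, with roots in \cite{Catlin81,DP81}. One first replaces
$\psi(\mathbb{D}^q)$ by an affine polydisc on which $\phi$ still fails to be
holomorphic. Next, one fits the product of a polydisc and a shrunken transversal
slice into $\D$. Finally, one needs a bounded sequence in the Bergman space
$A^2(\D)$ whose restrictions to the shrunken slice have no convergent
subsequence. In \cite{CSS20a}, this sequence comes from Bergman kernel estimates
and the Ohsawa--Takegoshi theorem. The proof in \cite{CSS20b}, the simplest that
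we know of, takes it from \cite{ClosCelikSahutoglu18}, where it is built from a
non-integrability lemma on Lipschitz domains and a comparison of parallel slices.

None of these three steps occurs in the proof below. It rests on one observation.
Let $\ell$ be a complex affine function with $\re\ell<0$ on $\D$, and let
$w\in b\D$ be a zero of $\ell$. The homothety $z\mapsto(1-t)w+tz$, $0<t<1$, maps
$\D$ into itself, and it pulls $e^{k\ell}$ back to $e^{tk\ell}$. \emph{This
function does not depend on $w$, and its modulus is larger than that of
$e^{k\ell}$.} As a result, one weighted average in $z$ removes the exponential
from \eqref{Hankel} for all such $w$ at once, and shows that $\phi\,d\zb_J$ is a
uniform limit of $\dbar$-closed forms on $b\D\cap\{\ell=0\}$. The only estimate
required is the Cauchy--Schwarz inequality.

\smallskip

Suppose now that $\D$ is also smooth ($C^\infty$), and let
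$\lambda_1\leq\cdots\leq\lambda_{n-1}$ be the eigenvalues of the Levi form
relative to an orthonormal basis. The \emph{comparable eigenvalues condition at
level $q$} asks for a constant $C$ such that
\begin{equation}\label{comparable}
\lambda_1+\cdots+\lambda_{n-1}\leq C(\lambda_1+\cdots+\lambda_q)
\quad\text{on } b\D\;.
\end{equation}
It is equivalent to maximal estimates for $(0,q)$-forms
(\cite{Derridj78,BenMoussa00}), and it is vacuous when $q=(n-1)$. In
\cite{CSS20a}, Corollary 1, Theorem \ref{ThmMain} is used to show that under
\eqref{comparable}, $b\D$ has no $q$-dimensional varieties outside the closure of
the union of its $(n-1)$-dimensional analytic polydiscs. A footnote in
\cite{CSS20b} asks for a direct proof. There is nothing to prove when $q=(n-1)$.
In the remaining cases, we show directly that the exceptional set is not needed.

\begin{theorem}\label{ThmLevi}
Let $\D\subset\C^n$ be a smooth bounded convex domain that satisfies
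\eqref{comparable} for some $q$ with $1\leq q\leq (n-2)$. Then $b\D$ contains no
analytic variety of dimension $q$ or higher.
\end{theorem}

The sufficient condition for compactness in \cite{CSS20a}, Theorem 2, now follows
from standard facts. Its holomorphy assumption on the symbol turns out to matter
only at the top level.

\begin{corollary}\label{CorHankel}
Let $\D\subset\C^n$ be a smooth bounded convex domain that satisfies
\eqref{comparable} for some $q$ with $1\leq q\leq (n-1)$, and let
$\phi\in C^1(\Dc)$. If $q=(n-1)$, suppose also that $\phi$ is holomorphic along
all $(n-1)$-dimensional analytic polydiscs in $b\D$. Then $H^{q-1}_{\phi}$ is
compact on $K^2_{(0,q-1)}(\D)$.
\end{corollary}

The percolation theorem for pseudoconvex domains in \cite{CSS20a} (Theorem 3
there) is a separate result, and we do not discuss it.

\smallskip

Section \ref{SecMain} contains the proof of Theorem \ref{ThmMain} and is
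self-contained. Theorem \ref{ThmLevi} and Corollary \ref{CorHankel} are proved in
section \ref{SecLevi}.

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
A supporting hyperplane at $\psi(0)$ gives a complex affine function $\ell$ with
$\ell(\psi(0))=0$ and $\re\ell<0$ on $\D$. The real part of the holomorphic
function $\ell\circ\psi$ has a maximum at $0$, so
\begin{equation}\label{face}
\ell\circ\psi\equiv 0\;.
\end{equation}
Set $f_k=e^{k\ell}/\|e^{k\ell}\|$ for $k\geq 1$. For each $z\in\D$,
\[
|f_k(z)|^{-2}=\int_{\D}e^{2k(\re\ell(y)-\re\ell(z))}\,dV(y)\to\infty
\quad\text{as } k\to\infty\;,
\]
because the exponent is positive for $y$ near $\psi(0)$. Thus the unit vectors
$f_k\in A^2(\D)$ tend to zero pointwise, and hence weakly. Let $\alpha=d\zb_J$,
where $J$ is any increasing multi-index of length $(q-1)$ (so $\alpha=1$ if
$q=1$). By compactness, $\|H^{q-1}_{\phi}(f_k\alpha)\|\to 0$.

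Let $\ep>0$. Fix first $t\in(0,1)$, by uniform continuity, and then $k$, so that
\begin{equation}\label{choices}
|\phi((1-t)w+tz)-\phi(w)|\leq\ep\;\text{ for } w,z\in\Dc\;,\qquad
\|H^{q-1}_{\phi}(f_k\alpha)\|\leq\ep t^n\;.
\end{equation}
Put $a=e^{tk\ell}/\|e^{k\ell}\|$. In view of \eqref{face},
\begin{equation}\label{key}
f_k((1-t)w+tz)=a(z)\quad\text{for } w\in\psi(\mathbb{D}^q),\; z\in\D\;.
\end{equation}
Since $\re\ell<0$ and $t<1$, we have $\|a\|>1$. So there is a cutoff function
$\chi\in C^{\infty}_0(\D)$ with $0\leq\chi\leq 1$ and $\int_{\D}\chi|a|^2dV=1$.
Then $h=\chi\overline{a}$ satisfies $\|h\|\leq 1$, and $ah$ is a probability
density on $\D$.

For $u\in L^2_{(0,q-1)}(\D)$ we define, coefficient by coefficient,
\begin{equation}\label{average}
Su(w)=\int u((1-t)w+tz)\,h(z)\,dV(z)
=t^{-2n}\int_{\D}u(y)\,h\Big(\frac{y-(1-t)w}{t}\Big)\,dV(y)\;.
\end{equation}
This makes sense on the open set $W=\{w\in\C^n:(1-t)w+t\supp h\subset\D\}$, which
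contains $\Dc$ because $\D$ is convex. Differentiation under the second integral
shows that $Su$ is smooth on $W$, and that it is $\dbar$-closed if $u$ is: on the
test function in that integral, $\partial/\partial\overline{w}_j$ acts as
$-(1-t)\,\partial/\partial\overline{y}_j$. This test function has norm
$t^n\|h\|\leq t^n$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|Su(w)|\leq t^{-n}\|u\|\;,\qquad w\in W\;.
\end{equation}

Now consider the smooth $\dbar$-closed form
\[
G_{\ep}=S\big(P_{q-1}(\phi f_k\alpha)\big)
=S(\phi f_k\alpha)-S\big(H^{q-1}_{\phi}(f_k\alpha)\big)
\]
at a point $w\in\psi(\mathbb{D}^q)$. The last term has length at most $\ep$, by
\eqref{choices} and \eqref{CS}. By \eqref{key},
\[
S(\phi f_k\alpha)(w)=\Big(\int_{\D}\phi((1-t)w+tz)\,a(z)h(z)\,dV(z)\Big)\alpha\;,
\]
and this is within $\ep$ of $\phi(w)\alpha$, by \eqref{choices} and because $ah$
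is a probability density. Therefore
\begin{equation}\label{approx}
|G_{\ep}-\phi\alpha|\leq 2\ep\quad\text{on }\psi(\mathbb{D}^q)\;.
\end{equation}

As $\ep\to 0$, the $\dbar$-closed forms $\psi^*G_{\ep}$ thus converge to
$(\phi\circ\psi)\,\psi^*\alpha$, locally uniformly on $\mathbb{D}^q$. Hence
$\dbar\big((\phi\circ\psi)\,\psi^*d\zb_J\big)=0$ in the sense of distributions,
for every $J$ of length $(q-1)$. Near any point of $\mathbb{D}^q$, some $q$
components of $\psi$, say $\zeta_1=\psi_1,\ldots,\zeta_q=\psi_q$, are holomorphic
coordinates. When $J$ is $(1,\ldots,q)$ with $j$ omitted, the equation reads
$\partial(\phi\circ\psi)/\partial\overline{\zeta}_j=0$. So the continuous
function $\phi\circ\psi$ satisfies the Cauchy--Riemann equations as a
distribution, and is therefore holomorphic.
\end{proof}

Several ingredients of this proof are borrowed. The observation \eqref{face}, and
the use of convex combinations of boundary points with interior points, are in
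\cite{FuStraube98}. Weakly null sequences that depend only on $\ell$, and the
weak form of the Cauchy--Riemann equations, are used in
\cite{ClosCelikSahutoglu18,CSS20b}. In \cite{ClosCelikSahutoglu18}, monotonicity
of such a sequence under dilations also appears, as a means of comparing norms on
slices. What we have added is the average \eqref{average} over copies of the whole
domain, which leads to \eqref{approx} without slices and without regard to the
shape of the variety.

\section{Proofs of Theorem \ref{ThmLevi} and Corollary \ref{CorHankel}}
\label{SecLevi}

To prove Theorem \ref{ThmLevi}, we restrict a convex defining function to a
complex tangent hyperplane, where \eqref{comparable} becomes a differential
inequality. This inequality forces the function to vanish to finite order, and a
variety in the boundary would then make its leading term zero.

\begin{proof}[Proof of Theorem \ref{ThmLevi}]
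Suppose that $b\D$ contains a variety of dimension at least $q$. Near a regular
point, we obtain a holomorphic embedding $\psi:\mathbb{D}^q\to b\D$. Let
$p=\psi(0)$, choose $\ell$ as in section \ref{SecMain}, and write
$\{\ell=0\}=p+T$, where $T$ is a complex subspace of dimension $m=(n-1)$. This
hyperplane misses $\D$, and it contains $\psi(\mathbb{D}^q)$ by \eqref{face}. We
may assume that $0\in\D$. The Minkowski functional $\rho$ of $\D$ is convex,
positively homogeneous of degree one, and smooth away from $0$. Set
\[
u(x)=\rho(p+x)-1\;,\qquad x\in T\;.
\]
Then $u$ is smooth, convex, and nonnegative, and $u(0)=0$. Fix $R>\diam\D$, so
that $u(x)>0$ when $|x|=R$. For a complex subspace $E\subset T$, let $\Delta_E$
be the Laplacian in the directions of $E$, and let $\Delta=\Delta_T$. We claim
that
\begin{equation}\label{diffineq}
\Delta u(x)\lesssim\Delta_Eu(x)+u(x)\quad
\text{whenever } |x|\leq R \text{ and } \dim E\geq q\;.
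\end{equation}
Here and below, the constants implicit in $\lesssim$ depend only on $\D$, $p$,
and $R$.

Fix $x$, let $z=p+x$, and denote by $Q$ the complex Hessian of $\rho$ at $z$. It
is positive semi-definite, with coefficients bounded independently of $x$, and
$\Delta_Eu(x)$ is four times its trace on $E$. By homogeneity,
$\ker\partial\rho(z)$ is the complex tangent space to $b\D$ at $z/\rho(z)$, and
the restriction of $Q$ to it is a positive multiple of the Levi form there. So by
\eqref{comparable}, the eigenvalues $\mu_1\leq\cdots\leq\mu_m$ of this
restriction satisfy $\mu_m\lesssim\mu_q$. To pass from $T$ to
$\ker\partial\rho(z)$, put
\[
\widetilde{v}=v-\frac{\partial\rho(z)v}{\partial\rho(z)z}\,z\;,\qquad v\in T\;.
\]
We have $2\re(\partial\rho(z)z)=\rho(z)\geq 1$ by Euler's identity, and
$\partial\rho(z)v=\partial u(x)v$. Hence
$|\widetilde{v}-v|\lesssim|\nabla u(x)||v|\lesssim|v|$. Also
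$|v|\lesssim|\widetilde{v}|$, because $v$ is the projection of $\widetilde{v}$
onto $T$ along $z$, while $|z|$ is bounded and $\dist(z,T)=\dist(p,T)>0$. For
unit vectors $v\in T$, the triangle inequality for $Q^{1/2}$ gives
\begin{equation}\label{tilt}
Q(v)\lesssim Q(\widetilde{v})+|\nabla u(x)|^2\;,\qquad
Q(\widetilde{v})\lesssim Q(v)+|\nabla u(x)|^2\;.
\end{equation}
The image of $E$ under $v\mapsto\widetilde{v}$ has dimension at least $q$. By the
min-max principle, some unit vector $e\in E$ therefore satisfies
$\mu_q|\widetilde{e}|^2\leq Q(\widetilde{e})$. Using the first inequality in
\eqref{tilt} for an orthonormal basis of $T$, and the second for $e$, we find
that at $x$
\[
\Delta u\lesssim\mu_m+|\nabla u|^2\lesssim Q(\widetilde{e})+|\nabla u|^2
\lesssim\Delta_Eu+|\nabla u|^2\;.
\]
To obtain \eqref{diffineq}, it remains to recall Glaeser's inequality
$|\nabla u|^2\lesssim u$ (\cite{Glaeser63}). Indeed, if $B$ bounds the norms of
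the gradient and of the real Hessian of $u$ on $\{|x|\leq R+1\}$, Taylor's
formula gives $0\leq u(x-\nabla u(x)/B)\leq u(x)-|\nabla u(x)|^2/(2B)$.

\smallskip

Next we show that $u$ does not vanish to infinite order at $0$. Since
$q\leq(m-1)$, we may use \eqref{diffineq} with $E=x^{\perp}$, the Hermitian
orthogonal complement of $x\neq 0$ in $T$. Let $M(r)$ be the mean of $u$ over the
sphere $|x|=r$. The mean of $\Delta u$ is $M''+(2m-1)M'/r$. The difference
$\Delta u-\Delta_{x^{\perp}}u$ is the Laplacian along the complex line through
$x$, that is, $u_{rr}+u_r/r+u_{\theta\theta}/r^2$ in polar coordinates on that
line. Its mean is $M''+M'/r$, because the rotations $x\mapsto e^{i\theta}x$
preserve surface measure. So the mean of $\Delta_{x^{\perp}}u$ is
$(2m-2)M'/r$.\footnote{This is the classical computation behind Lelong's
monotonicity formula for plurisubharmonic functions.} Moreover,
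$0\leq M\leq rM'$, as $M$ is nonnegative and convex and $M(0)=0$. Averaging
\eqref{diffineq} thus gives a constant $C_1>0$ with
\[
M''(r)\leq C_1M'(r)/r\;,\qquad 0<r\leq R\;.
\]
In other words, $r^{-C_1}M'(r)$ is nonincreasing. Because
$M'(R)\geq M(R)/R>0$, it follows that $r^{C_1}\lesssim M'(r)$, and so
$r^{C_1+1}\lesssim M(r)$.

\smallskip

Consequently, the Taylor series of $u$ at $0$ has a first nonzero homogeneous
term $u_0$, of some degree $d\geq 1$. As $s\to 0^+$, $s^{-d}u(sx)\to u_0(x)$
locally uniformly, together with all derivatives. So $u_0$ is convex and
nonnegative. Let $E\subset T$ be the range of $\psi'(0)$. Evaluating
\eqref{diffineq} at $sx$ and multiplying by $s^{2-d}$ yields, in the limit,
$\Delta u_0\lesssim\Delta_Eu_0$. Likewise, $u(\psi(s\zeta)-p)=0$ yields $u_0=0$ on
$E$. By convexity,
\[
0\leq u_0(x+v)\leq\tfrac12u_0(2x)+\tfrac12u_0(2v)=\tfrac12u_0(2x)\;,
\qquad x\in T,\; v\in E\;.
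\]
The polynomial $v\mapsto u_0(x+v)$ is thus bounded on $E$, hence
constant.\footnote{That contact with a convex boundary is governed by affine
subspaces is a familiar principle; compare \cite{BoasStraube92} and
\cite{FuStraube98}, section 2.} Therefore $\Delta_Eu_0=0$, and so
$\Delta u_0\leq 0$. A convex function with this property is affine. As
$u_0\geq 0$ and $u_0(0)=0$, we conclude that $u_0\equiv 0$, a contradiction.
\end{proof}

It remains to deduce the corollary. When $q=(n-1)$, the argument is that of
\cite{CSS20a}; we include it for completeness.

\begin{proof}[Proof of Corollary \ref{CorHankel}]
Give $X=\dom(\dbar)\cap\dom(\dbar^*)\subset L^2_{(0,q)}(\D)$ the graph norm. The
$\dbar$-Neumann operator $N_q$ is bounded from $L^2_{(0,q)}(\D)$ to $X$. For a
$(0,1)$-form $\beta$, let $I_{\beta}$ denote the pointwise adjoint of
$f\mapsto\beta\wedge f$. For $f\in K^2_{(0,q-1)}(\D)$, Kohn's formula reads
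$H^{q-1}_{\phi}f=\dbar^*N_q(\dbar\phi\wedge f)$, whence
\[
\|H^{q-1}_{\phi}f\|^2
=\langle N_q(\dbar\phi\wedge f),\dbar\phi\wedge f\rangle
\leq\|I_{\dbar\phi}N_q(\dbar\phi\wedge f)\|\,\|f\|\;.
\]
So it suffices to see that $I_{\dbar\phi}:X\to L^2_{(0,q-1)}(\D)$ is compact.

On a bounded convex domain without $q$-dimensional varieties in the boundary,
$N_q$ is compact (\cite{FuStraube98}, Theorem 1.1); equivalently, $X$ embeds
compactly into $L^2_{(0,q)}(\D)$. Together with Theorem \ref{ThmLevi}, this
settles the case $q\leq(n-2)$.

If $q=(n-1)$, take a smooth defining function $\sigma$ with $|\nabla\sigma|=1$
near $b\D$, and write $\dbar\phi=\beta+g\,\dbar\sigma$, where $g\in C(\Dc)$ is
chosen to make $\beta$ orthogonal to $\dbar\sigma$ on $b\D$. By the hypothesis on
$\phi$, $\beta$ vanishes on every $q$-dimensional analytic polydisc in $b\D$. On a
bounded convex domain, multiplication by a function in $C(\Dc)$ that vanishes on
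all of these polydiscs is compact from $X$ to $L^2_{(0,q)}(\D)$
(\cite{CelikStraube09}, Proposition 1 and Theorem 3). So $I_{\beta}$ is compact
on $X$. The normal component $I_{\dbar\sigma}$ is bounded from $X$ to the Sobolev
space $W^1_{(0,q-1)}(\D)$ (\cite{StraubeBook}, Lemma 2.12), and so is compact
into $L^2_{(0,q-1)}(\D)$ by Rellich's lemma. Hence
$I_{\dbar\phi}=I_{\beta}+\overline{g}\,I_{\dbar\sigma}$ is compact.
\end{proof}

\end{document}
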